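\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\str}{\mathrm{Tr}_s}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Rep}{\mathrm{Rep}_f}
\newcommand{\Form}{\mathrm{Form}_f}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}
\title{On the range of the Bott-Chern characteristic forms of coherent sheaves}
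\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{Qiang}, Qiang attached characteristic forms to a Hermitian cohesive module and showed that their Bott-Chern classes are homotopy invariants. We study which forms in these classes occur, on an arbitrary compact complex manifold of dimension $n$. Suppose one term of the module has rank at least $C\,2^n n^{-1/4}$. If the module has terms of both parities, as it must when it represents a sheaf that is not locally free, then every real representative of the class is the characteristic form of a Hermitian metric. Otherwise, once the $(1,1)$-component is fixed, the forms that occur are described, up to boundary points, by linear inequalities in bidegree $(2,2)$. The rank bound is optimal up to the absolute constant $C$. As a consequence, the homotopy invariance of the classes can be lifted to an equality of differential forms.
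\end{abstract}

\tableofcontents

\section{Introduction}

A Hermitian holomorphic vector bundle carries Chern forms, and Bott and Chern \cite{BC} showed that a change of metric alters them by $dd^c$-exact forms. A coherent sheaf on a compact complex manifold $X$ need not have a resolution by vector bundles \cite{Voisin}, so this construction does not apply to it directly. The cohesive modules of Block \cite{Block} serve as a substitute: their homotopy category is equivalent to $D^b_{\mathrm{Coh}}(X)$.

For a cohesive module $E$, a Hermitian metric $h$ and a convergent power series $f$, Qiang \cite{Qiang} defined a characteristic form $f(E,h)$. The main theorem of that paper says that the Bott-Chern class of this form depends only on the homotopy class of $E$. Later work has concentrated on the classes. Bismut, Shen and Wei \cite{BSW} proved a Riemann-Roch-Grothendieck theorem for them, Bondal and Rosly \cite{BR} gave another treatment by superconnections, and Wu \cite{Wu}, following Grivaux, constructed classes in rational Bott-Chern cohomology.

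Much less is known about the forms. Pingali and Takhtajan \cite{PT} proved that every real $dd^c$-exact $(p,p)$-form is the difference of the Chern character forms of two metrics on some trivial bundle. There both metrics, and the bundle, are chosen to suit the form. Pingali \cite{Pin1,Pin2} asked whether a given representative is attained on a given bundle, and treated special cases, mainly by conformal changes under positivity assumptions. For arbitrary smooth connections, Datta \cite{Datta} approached such questions by the h-principle. Here we treat the question for a fixed cohesive module, in all degrees at once, and with no assumption on $X$.

Throughout, $X$ is compact and connected of dimension $n\ge2$. We call $f$ \emph{admissible} if it is entire, has real coefficients, and $f_p:=f^{(p)}(0)\neq0$ for $1\le p\le n$. The Chern character is the case $f=\exp$. (If $f_p=0$, the $(p,p)$-component of the form of any vector bundle vanishes.) We write $\Rep(E)$ for the affine space of real representatives of the Bott-Chern class of $f(E,h)$, and $\Form(E)\subset\Rep(E)$ for the set of all forms $f(E,h)$. The $(p,p)$-component of a form $\psi$ is $\psi_p$.

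In section 2, we recall the transgression formula and study the components of bidegree $(1,1)$ and $(2,2)$. In section 3, we construct a tree with $O(2^nn^{-1/4})$ vertices whose edges carry decomposable $(1,1)$-forms, such that the products along paths span all $(p,p)$-forms. In section 4, we use this tree to build rapidly oscillating metrics, in the spirit of Nash \cite{Nash54}, and correct them to exact solutions. The last section contains the proof of our main result.

\begin{theorem}\label{main}
There are integers $r(n)\le C\,2^nn^{-1/4}$, with $C$ an absolute constant, for which the following holds. Let $E$ be a cohesive module on $X$ with a term of rank at least $r(n)$, and let $f$ be admissible.
\begin{enumerate}
\item[(a)] If $E$ has nonzero terms in both even and odd degrees, then
\[\Form(E)=\Rep(E).\]
\item[(b)] Suppose $E$ is concentrated in even degrees, and let $\psi\in\Rep(E)$. Then $\psi\in\Form(E)$ provided that
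\begin{equation}\label{ineq}
\langle T,\psi_2/f_2\rangle<\sup\{\langle T,\ch(E,h)_2\rangle : f(E,h)_1=\psi_1\}
\end{equation}
for every real $(n-2,n-2)$-current $T$ with $dd^cT\ge0$ and $dd^cT\ne0$. Conversely, every element of $\Form(E)$ satisfies the corresponding weak inequalities, and every $\psi$ satisfying these is a $C^\infty$ limit of elements of $\Form(E)$.
\end{enumerate}
\end{theorem}

A module concentrated in odd degrees is reduced to (b) by a shift. A module concentrated in one parity has locally free cohomology sheaves, so every sheaf that is not locally free falls under (a). The inequalities \eqref{ineq} are vacuous on K\"ahler manifolds, but not in general; see Example \ref{example}. We then show that the order of $r(n)$ cannot be improved.

\begin{theorem}\label{lower}
If $\sum_j(\rk E^j)^2<\binom{2n-2}{n-1}$, then $\Form(E)$ has empty interior in $\Rep(E)$. Consequently, in each part of Theorem \ref{main}, the least possible value of $r(n)$ has exact order $2^nn^{-1/4}$.
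\end{theorem}

Finally, we obtain a version of Qiang's theorem for forms, together with a converse.

\begin{corollary}\label{forms}
Let $f$ be admissible, let $E$ satisfy the hypotheses of Theorem \ref{main}(a), and let $E'$ be any cohesive module. Then $E$ and $E'$ have the same Bott-Chern classes if and only if for every metric $h'$ on $E'$ there is a metric $h$ on $E$ with
\[f(E,h)=f(E',h')\quad\text{as differential forms.}\]
This holds in particular when $E$ and $E'$ are homotopy equivalent. Every object of $D^b_{\mathrm{Coh}}(X)$ is represented by such a module $E$.
\end{corollary}

We do not determine the best constant $C$, nor which boundary points occur in Theorem \ref{main}(b). Example \ref{example} shows that some do and some do not.

\section{Hermitian cohesive modules and their characteristic forms}

\subsection{Chern superconnections and transgression}

We set $dd^c=\frac{\ii}{2\pi}\del\delbar$ and $\mc P=\bigoplus_p\mc A^{p,p}(X,\mb R)$. For a real function $\xi$ we set
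\[\omega_\xi=\frac{\ii}{2\pi}\,\del\xi\wedge\delbar\xi\ \ge 0 .\]
By Hodge theory for Bott-Chern cohomology \cite{Schweitzer}, the space $dd^c\mc P$ is closed in the $C^\infty$ topology, and $dd^c$ has a continuous linear right inverse $G:dd^c\mc P\to\mc P$ of bidegree $(-1,-1)$.

A cohesive module $E$ is a $\mb Z$-graded smooth vector bundle $E^\bullet$ of finite rank with a flat superconnection $\mE''=\sum_k\mE''_k$. Here $\mE''_1=\nabla''$ is a $\delbar$-connection, and $\mE''_k\in\mc A^{0,k}(X,\End^{1-k}E)$ for $k\neq1$. A metric is a smooth Hermitian metric on each $E^j$. If $g$ is a positive $h$-Hermitian endomorphism of degree zero, $hg$ denotes the metric $h(\cdot,g\,\cdot)$.

We recall the following from \cite[\S\S2--3]{Qiang}; see also \cite[\S\S7--8]{BSW}. A metric $h$ determines a flat $\del$-superconnection $\mE'_h=\sum_k\mE'_k$. The term $\mE'_1=\nabla'$ makes $\nabla'+\nabla''$ unitary, and $\mE'_k$ is the adjoint of $\mE''_k$ for $k\ne1$. One has
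\begin{equation}\label{change}
\mE'_{hg}=g^{-1}\mE'_h\,g .
\end{equation}
The curvature $\mc R_h=[\mE'',\mE'_h]$ is self-adjoint and commutes with $\mE''$ and $\mE'_h$. Its component of bidegree $(p,q)$ is $[\mE''_q,\mE'_p]$. We denote the $(0,0)$-component by $\Delta_h$.

Let $\Omega_h$ be obtained from $-\mc R_h$ by multiplying $m$-forms by $(2\pi\ii)^{-m/2}$, for a fixed choice of square root. The characteristic form is the closed form
\[f(E,h)=\str f(\Omega_h)\in\mc P .\]
For a path of metrics $h_s$ with $\theta_s=h_s^{-1}\dot h_s$, equation \eqref{change} gives $\dot{\mc R}=[\mE'',[\mE',\theta_s]]$. This yields the transgression formula \cite[Theorem 1.2]{Qiang}, which in our normalization reads
\begin{equation}\label{trans}
\frac{d}{ds}f(E,h_s)=-dd^c\,\str\big(\theta_sf'(\Omega_{h_s})\big),\qquad \str\big(\theta_sf'(\Omega_{h_s})\big)\in\mc P .
\end{equation}
Thus $\Rep(E)=f(E,h)+dd^c\mc P$ does not depend on $h$. A shift of $E$ by one degree changes the sign of all the forms. In proving Theorem \ref{main} we may therefore assume that the term of large rank is $E^0$. We denote the projection onto $E^0$ by $\Pi$.

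\subsection{The components of low degree}

\begin{definition}
We set $\kappa_1(h)=(\str\Omega_h)_1$ and $\kappa_2(h)=\frac12(\str\Omega_h^2)_2$. The grading operator $N$ acts on $E^j$ as multiplication by $j$.
\end{definition}

\begin{lemma}\label{rescale}
The form $f(E,h)_p$ has the same Bott-Chern class as $f_p\,\ch(E,h)_p$, and for $p=1,2$ also as $f_p\kappa_p(h)$. For $t>0$ we have $\Delta_{ht^N}=t\Delta_h$ and
\begin{equation}\label{expansion}
f(E,ht^N)_p=f_p\kappa_p(h)+\sum_{k>p}\frac{f_k}{k!}\,t^{k-p}(\str\Omega_h^k)_p,\qquad p=1,2 .
\end{equation}
If $\mE''_0=0$, then $f(E,h)_p=f_p\kappa_p(h)$ for $p=1,2$.
\end{lemma}

\begin{proof}
By \eqref{change}, passing from $h$ to $ht^N$ multiplies $\mE'_p$ by $t^{1-p}$. It therefore multiplies $(\str\Omega^k)_p$ by $t^{k-p}$. The class of this form is independent of $t$, so it vanishes for $k\ne p$. This proves the first assertion.

For $p\neq1$ the supertrace of $[\mE''_p,\mE'_p]$ is zero, since both terms are linear. Hence $\str\Omega_h$ has pure bidegree $(1,1)$, and no terms with $k<p$ occur in \eqref{expansion}. If $\mE''_0=0$, each component of $\Omega_h$ has holomorphic degree at least one, and the terms with $k>p$ vanish as well.
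\end{proof}

The next lemma is the computation behind the convexity of Donaldson's functional \cite{Don}.

\begin{lemma}\label{donaldson}
Let $\theta$ be $h$-Hermitian of degree zero. Put $\alpha_\tau=e^{-\tau\theta/2}(\nabla'\theta)e^{\tau\theta/2}$ and
\[q_\tau=\frac{\ii}{2\pi}\sum_j(-1)^j\,\Tr_{E^j}(\alpha_\tau\wedge\alpha_\tau^\dagger),\qquad \Gamma(s)=\int_0^s(s-\tau)q_\tau\,d\tau,\]
where $\dagger$ is the conjugate transpose with respect to $h$. Then
\begin{align*}
\kappa_1(he^{s\theta})&=\kappa_1(h)-s\,dd^c\str\theta,\\
\kappa_2(he^{s\theta})&=\kappa_2(h)-dd^c\big(s\,\str(\theta\,\Omega_h^{1,1})+\Gamma(s)\big).
\end{align*}
\end{lemma}

\begin{proof}
The first formula is \eqref{trans} for $f(z)=z$. By \eqref{change},
\[\Omega^{1,1}_{he^{s\theta}}=\Omega_h^{1,1}+\frac{\ii}{2\pi}\nabla''\beta_s,\qquad \beta_s=\int_0^se^{-\tau\theta}(\nabla'\theta)e^{\tau\theta}d\tau .\]
On each $E^j$ we have $\nabla''\theta=(\nabla'\theta)^\dagger$, and hence
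\[\Tr(\theta\,\nabla''\beta_s)-\delbar\,\Tr(\theta\beta_s)=-\Tr(\nabla''\theta\wedge\beta_s)=\int_0^s\Tr(\alpha_\tau\wedge\alpha_\tau^\dagger)\,d\tau .\]
Insert this in \eqref{trans} for $f(z)=z^2/2$ and integrate in $s$.
\end{proof}

Taking for $\theta$ a function times $\Pi$, we see that if $E^0\neq0$, then for every $\psi\in\Rep(E)$ there is a metric with $f_1\kappa_1(h)=\psi_1$.

\section{Trees that generate the algebra of $(p,p)$-forms}

\subsection{A generating tree of optimal size}

Let $V=\mb C^n$ with basis $e_1,\dots,e_n$. Let $\Lambda=\bigoplus_p\Lambda^pV\otimes\Lambda^p\overline V$, a commutative subalgebra of the exterior algebra of $V\oplus\overline V$. In this section $C$ denotes absolute constants.

\begin{definition}
A \emph{labelling} of a finite forest assigns to each edge a pair $(\alpha,\beta)\in V\times\overline V$. It is \emph{real} if $\beta=\bar\alpha$ on every edge. The \emph{weight} of a path is the product of the elements $\alpha\wedge\beta$ over its edges; a path of length zero has weight $1$. A labelling \emph{generates} if the weights of the paths span $\Lambda$. A forest \emph{generates} if it has such a labelling. In a rooted tree, the weight of a vertex is the weight of the path joining it to the root.
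\end{definition}

Generating labellings form a Zariski open set. Since $\dim\Lambda=\binom{2n}{n}$, a generating forest has at least $\binom{2n}n^{1/2}\sim2^n(\pi n)^{-1/4}$ vertices. To attain this order we use the following lemma. Its argument is due to Nenashev \cite{Nen}; see also \cite{BlC}.

\begin{lemma}\label{translates}
Let $Z$ be an irreducible representation of a connected complex algebraic group $H$, and let $U\subset Z$ be a subspace of dimension $u>0$. Then $Z$ is a sum of at most $\dim Z/u+u$ translates of $U$.
\end{lemma}

\begin{proof}
Let $d_k$ be the dimension of $K_k(g_1,\dots,g_k)=U\cap(g_1U+\dots+g_kU)$ for general $g_1,\dots,g_k\in H$. Then $d_k\le d_{k+1}\le u$. If $d_k=0$, then $k+1$ general translates are independent. So $d_k>0$ for $k=\lfloor\dim Z/u\rfloor$, and there is $k\le\dim Z/u+u$ with $0<d_k=d_{k+1}$. For general elements we then have
\[K_k(g_1,\dots,g_k)=K_{k+1}(g_1,\dots,g_{k+1})=K_k(g_2,\dots,g_{k+1}).\]
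Repeating this $k$ times shows that $K_k$ equals a fixed subspace $K\ne0$ on a dense Zariski open subset of $H^k$. Fix $(g_1,\dots,g_k)$ in this subset. For general $g$ the tuple $(g^{-1}g_1,\dots,g^{-1}g_k)$ also lies in it, so $gK\subset\sum g_iU$. By irreducibility, $\sum g_iU=Z$.
\end{proof}

\begin{proposition}\label{twotrees}
There are labelled rooted trees $\mathsf A$ and $\mathsf B$, each with at most $C\,2^nn^{-1/4}$ vertices, such that the products of a vertex weight of $\mathsf A$ and a vertex weight of $\mathsf B$ span $\Lambda$. Both trees have depth at most $n$, and each vertex other than the root has at most $n^2$ children.
\end{proposition}

\begin{proof}
Put $L=n-\lfloor\frac14\log_2n\rfloor$ and $M=2n-L$. Then $2^L$ and $2^M/\sqrt n$ are both at most $2\cdot2^nn^{-1/4}$.

\emph{Step 1: the tree $\mathsf A$.} A \emph{word} is a sequence of letters $w=(i_1,j_1)\cdots(i_s,j_s)$ with $1\le i_1<\dots<i_s\le n$ and $1\le j_1<\dots<j_s\le n$. The monomials $x_w=\prod_ke_{i_k}\wedge\bar e_{j_k}$ form a basis of $\Lambda$. The \emph{level} of $w$ is $l(w)=i_s+j_s$, and the empty word has level $0$. The parent $w^-$ is obtained by deleting the last letter.

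Let $\mathsf A$ consist of the empty word and all $w$ with
\[l(w)+l(w^-)\le2L .\]
This set is closed under taking parents, so it is a rooted tree. Label the edge from $w^-$ to $w$ by $(e_{i_s},\bar e_{j_s})$. Then $w$ has weight $x_w$.

There are $\binom{i+j-2}{i-1}$ words with last letter $(i,j)$, hence at most $2^l$ words of level $l$. A word of level $l$ has children in $\mathsf A$ only if $l<L$, and then it has at most $4(L-l)^2$ of them. Therefore
\[|\mathsf A|\le1+\sum_{l<L}4(L-l)^22^l\le C\,2^L .\]

\emph{Step 2: the remaining factors.} Let $p(w)$ be the longest prefix of $w$ that lies in $\mathsf A$. For $a\in\mathsf A$, let $Y_a$ be the span of the $x_y$ such that the concatenation $ay$ is a word with $p(ay)=a$.

Let such a $y$ be nonempty, with first letter $(i,j)$, and put $d=i+j-L$. We have $i+j>l(a)$ and $i+j+l(a)>2L$. It follows that $1\le d\le M$ and $i+j-l(a)<2d$. So for given $a$ and $d$, fewer than $2d$ first letters are possible. The rest of $y$ is an arbitrary word in the indices larger than $i$ and $j$. Thus $Y_a$ is the sum of $\mb C\cdot1$ and of spaces
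\begin{equation}\label{piece}
e_i\wedge\bar e_j\wedge Z_t,\qquad Z_t=\Lambda^t\mb C^m\otimes\Lambda^t\mb C^{m'},\qquad 0\le t\le\min(m,m').
\end{equation}
Here $\mb C^m$ and $\mb C^{m'}$ are spanned by the last $m=n-i$ basis vectors of $V$ and the last $m'=n-j$ basis vectors of $\overline V$, so that $m+m'=M-d$.

\emph{Step 3: the tree $\mathsf B$.} A \emph{broom of length $t$} is a path with $t$ edges starting at the root, with $n^2$ leaves attached to its far end. For $t\ge1$, let $U\subset Z_t$ be the product of $\mb C^m\otimes\mb C^{m'}$ with a monomial in $Z_{t-1}$. Its dimension is $(m-t+1)(m'-t+1)\le n^2$. For each $g\in GL_m\times GL_{m'}$, the space $e_i\wedge\bar e_j\wedge gU$ is spanned by the leaf weights of a suitably labelled broom of length $t$.

Put $\mu_d=\lceil(M-d)/2\rceil$. By Lemma \ref{translates}, the number of brooms needed to span \eqref{piece} is at most
\[\frac1{t^2}\binom m{t-1}\binom{m'}{t-1}+n^2\le\frac1{t^2}\binom{\mu_d}{t-1}^2+n^2\le b_{d,t}:=\left\lceil\frac{\binom{\mu_d+1}t^2}{(\mu_d+1)^2}\right\rceil+n^2 .\]
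For $t=0$ one broom suffices, and $b_{d,0}\ge1$.

Let $\mathsf B$ consist of $2d\,b_{d,t}$ brooms of length $t$ for each $1\le d\le M$ and $0\le t<n$, all with the same root. We have
\[\sum_t\binom{\mu_d+1}t^2\le \frac{C\,2^{M-d}}{(\mu_d+1)^{1/2}},\qquad \mu_d+1\ge\frac{M+1}{2(d+1)} .\]
Since $n\le M\le2n$, this gives
\[|\mathsf B|\le Cn^2\sum_{d\ge1}d\,2^{M-d}\Big(\frac{d+1}n\Big)^{5/2}+Cn^7\le C\,\frac{2^M}{\sqrt n} .\]

Given a labelling of $\mathsf B$, let $W$ be the span of its vertex weights. Let $\pi_a:\Lambda\to Y_a$ be the projection along the other monomials. For each $a$ we have found a labelling with $W\supset Y_a$. So $\pi_a(W)=Y_a$ is a nonempty Zariski open condition on the labelling. We choose one labelling that satisfies these conditions for all $a\in\mathsf A$.

\emph{Step 4: the products span.} Order the letters, and then the words, lexicographically, with the convention that the proper extensions of a word come before it. We claim that if $a\in\mathsf A$, $x_y\notin Y_a$ and $x_ax_y=\pm x_w$, then $p(w)<a$.

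If $a$ is a prefix of $w$, then $w=ay$, and $p(w)$ properly extends $a$. Otherwise, let $k$ be the first position where $w$ and $a$ differ. The index sets of $w$ contain those of $a$. Hence both entries of the $k$-th letter of $w$ are at most those of the $k$-th letter of $a$. The prefix of $w$ of length $k$ thus has the same parent as that of $a$, and a smaller level. So it lies in $\mathsf A$, and again $p(w)<a$.

By the claim, for $z\in W$ the difference $x_az-x_a\pi_a(z)$ is a combination of monomials $x_w$ with $p(w)<a$. The space $x_aY_a$ is spanned by the $x_w$ with $p(w)=a$. By induction along the order, $\sum_ax_aW$ contains every monomial.
\end{proof}

To pass from a vector space to a manifold, we need a tree that can afford to lose a few edges.

\begin{lemma}\label{robust}
There is a tree $\mathsf T$ with at most $C\,2^nn^{-1/4}$ vertices that still generates after any $2n$ of its edges are deleted.
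\end{lemma}

\begin{proof}
Glue $\mathsf A$ and $\mathsf B$ at their roots. The products in Proposition \ref{twotrees} become weights of paths. A \emph{branch} is a component of the complement of the root, together with its edge to the root.

Repeat the following operation as long as possible. Among the original non-root vertices not yet moved, choose a deepest one with at least $n$ descendants, counting itself. Detach it together with its descendants. Join it to the root by a new path that copies the length and the labels of the old one.

Each operation moves between $n$ and $1+n^2(n-1)$ vertices and creates fewer than $n$. So the size at most doubles, and at the end every branch has at most $n^3$ vertices. The original vertices keep their weights, and vertices of $\mathsf A$ and of $\mathsf B$ never share a branch. To obtain $\mathsf T$, attach $2n^4$ spare paths of length $n$ to the root.

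Suppose the deleted edges meet $k$ of the branches that are not spare. These contain at most $kn^3$ original vertices, and at least $2n^4-(2n-k)\ge kn^3$ spare paths are intact. For each of these vertices, reproduce its weight on a spare path of its own. Then all the products in Proposition \ref{twotrees} are again weights of paths.
\end{proof}

\subsection{Labels given by functions on $X$}

\begin{proposition}\label{phases}
There is a forest $\mathsf F$, depending only on $n$, with at most $C\,2^nn^{-1/4}$ vertices and the following property. For every positive $(1,1)$-form $\gamma$ on $X$ there are smooth real functions $\xi_e$, one for each edge, such that
\begin{enumerate}
\item[(i)] $\sum_e\omega_{\xi_e}=\gamma$;
\item[(ii)] at every point of $X$, the products of the $\omega_{\xi_e}$ along the paths of $\mathsf F$ span the real $(p,p)$-forms, for all $p$.
\end{enumerate}
\end{proposition}

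\begin{proof}
The real labellings of $\mathsf T$ form a real vector space. Those that do not generate form a $GL(V)$-invariant real algebraic subset $\Sigma$. We claim that $\Sigma$ has codimension greater than $2n$.

If not, $\Sigma$ contains a submanifold of codimension $c\le2n$. At a point of it, the tangent space has a complement spanned by $c$ coordinate vectors. Delete the edges to which these coordinates belong. The projection of $\Sigma$ to the real labellings of the remaining forest then contains a nonempty open set. Such a set is Zariski dense among all labellings, so by Lemma \ref{robust} it contains a generating one. Any extension of that labelling to $\mathsf T$ generates, which is a contradiction.

The map $d\xi\mapsto\del\xi$ identifies real covectors with $(1,0)$-covectors, and $\Sigma$ is a finite union of submanifolds of codimension greater than $\dim_{\mb R}X$. By Thom's jet transversality theorem there are functions $\xi_e$, for the edges $e$ of $\mathsf T$, such that $(\del\xi_e)_e$ avoids $\Sigma$ at every point. This gives (ii). After multiplying the $\xi_e$ by a small constant, $\gamma'=\gamma-\sum_e\omega_{\xi_e}$ is positive.

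By Nash's theorem \cite{Nash56}, the Riemannian metric $2\pi\gamma'(\cdot,J\cdot)$ equals $\sum_kd\xi_k^2$ for some smooth functions $\xi_1,\dots,\xi_{n(6n+11)}$. Since
\[\omega_\xi(v,Jv)=\frac1{4\pi}\big(d\xi(v)^2+d\xi(Jv)^2\big),\]
we get $\sum_k\omega_{\xi_k}=\gamma'$. Let $\mathsf F$ be $\mathsf T$ together with one isolated edge for each $\xi_k$.
\end{proof}

\begin{definition}
We let $r(n)$ be $n$ plus the number of vertices of $\mathsf F$.
\end{definition}

\section{Existence of metrics with prescribed characteristic forms}

\subsection{Oscillating endomorphisms}

Fix a graded Hermitian bundle $(E^\bullet,h)$ with $\rk E^0\ge r(n)$, an admissible $f$, and a positive $(1,1)$-form $\gamma$. Choose functions $\xi_e$ as in Proposition \ref{phases}. We let $\mc P_{<n}$ be the part of $\mc P$ with $p<n$, and write $[\,\cdot\,]_{<n}$ for the projection onto it.

A complex bundle of rank greater than $n$ on $X$ has a nowhere vanishing smooth section. Hence $E^0$ has orthonormal smooth sections indexed by the vertices of $\mathsf F$. Let $I_{ab}$ be the corresponding matrix units, extended by zero. Orient the edges $e=(a,b)$. For complex numbers $z_e$ of modulus one, put
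\[u=\sum_e(z_eI_{ab}+\bar z_eI_{ba}),\qquad F=\sum_e\omega_{\xi_e}(z_eI_{ab}+\bar z_eI_{ba}).\]

\begin{lemma}\label{model}
We have $\str(uf'(sF))=2sf_2\gamma$ for $s\in\mb R$. Moreover, the bundle map $P(v)=[\str(vf'(F))]_{<n}$, from Hermitian endomorphisms of degree zero to real $(p,p)$-forms with $p<n$, has a right inverse $Q$ that is smooth in $x\in X$ and in $(z_e)$.
\end{lemma}

\begin{proof}
The entry $(F^k)_{ab}$ is a sum over walks of length $k$ from $a$ to $b$. As $\omega_\xi\wedge\omega_\xi=0$, a walk that repeats an edge contributes zero. In a forest the only other walk is the path from $a$ to $b$. Hence $(F^k)_{ab}=0$ unless $k$ is the distance from $a$ to $b$. In that case it equals $z\prod\omega_{\xi_e}$, where the product runs over the path and $|z|=1$.

The matrix $u$ has nonzero entries only at adjacent vertices. So $\Tr(uF^k)=0$ for $k\neq1$, while $\Tr(uF)=2\sum\omega_{\xi_e}=2\gamma$. This is the first assertion.

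Next, $P(I_{aa})=f_1$. For a path of length $1\le k<n$ as above,
\[P(zI_{ab}+\bar zI_{ba})=\frac{2f_{k+1}}{k!}\prod\omega_{\xi_e}.\]
By Proposition \ref{phases}(ii), $P$ is onto at every point. We take $Q=P^*(PP^*)^{-1}$.
\end{proof}

From now on $z_e=\exp(\ii\lambda\xi_e)$, where $\lambda$ is a large parameter. Fix a Hermitian metric on $X$ and a unitary connection $\nabla_0$ on $E^\bullet$. Let $\|\cdot\|_k$ be the H\"older norm of class $C^{k,1/2}$ at scale $1/\lambda$:
\[\|s\|_k=\sum_{j\le k}\lambda^{-j}\sup|\nabla_0^js|+\lambda^{-k-1/2}[\nabla_0^ks]_{1/2}.\]
Multiplication is bounded in these norms, uniformly in $\lambda\ge1$. For each $k$, the norms of $u$, $F$ and $Q$ are bounded uniformly in $\lambda$. For a fixed smooth section $s$, we have $\|s\|_k\to\sup|s|$ as $\lambda\to\infty$.

\subsection{A uniform elliptic estimate}

On $\mc P_{<n}$ consider the real operators
\[D=\lambda^{-2}dd^c,\qquad S=\lambda^{-2}(\del\del^*+\delbar\delbar^*),\qquad \mc L=D^*D+S^2 .\]
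Note that $DS=0$.

\begin{lemma}\label{elliptic}
The operator $\mc L$ is elliptic, and $1+\mc L:C^{4,1/2}\to C^{0,1/2}$ is invertible. For large $\lambda$ we have $\|\zeta\|_4\le C\|(1+\mc L)\zeta\|_0$, with $C$ independent of $\lambda$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the $(1,0)$-part of a nonzero real covector. The symbol of $\mc L$ at this covector is nonnegative. A form in its kernel is killed by $\epsilon\wedge\bar\epsilon\,\wedge$ and by the adjoints of $\epsilon\,\wedge$ and $\bar\epsilon\,\wedge$, so it is zero. Thus $1+\mc L$ is elliptic. It is also self-adjoint and at least $1$, hence invertible.

The interior Schauder estimates \cite{DN}, on balls of radius comparable to $1/\lambda$, give
\[\|\zeta\|_4\le C\big(\|(1+\mc L)\zeta\|_0+\sup|\zeta|\big).\]
If the lemma fails, there are $\lambda_\nu\to\infty$ and $\zeta_\nu$ with $\sup|\zeta_\nu|=1$ and $\|(1+\mc L)\zeta_\nu\|_0\to0$. Dilate coordinates by $\lambda_\nu$ around a maximum point of $|\zeta_\nu|$. Along a subsequence, the coefficient functions of $\zeta_\nu$ converge in $C^4_{\mathrm{loc}}$ to a bounded nonzero solution of $(1+\mc L_0)\zeta=0$ on $\mb C^n$. Here $\mc L_0$ is homogeneous of order four, with constant coefficients and nonnegative symbol. The Fourier transform shows that there is no such solution.
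\end{proof}

\subsection{Solution of the equation}

The transgression form in \eqref{trans} involves two derivatives of the metric, so a direct iteration loses derivatives. We avoid this by inverting $1+\mc L$. The device is modelled on G\"unther's proof \cite{Gun} of the isometric embedding theorem.

\begin{proposition}\label{solve}
Given $(E^\bullet,h)$, $f$ and $\gamma$ as above, there is $\delta>0$ with the following property. Let $\mE''$ be any cohesive structure on $E^\bullet$ with $\sup|\Delta_h|\le\delta$. Let $\eta\in\mc P_{<n}$ satisfy $\eta_0=0$ and $\sup|\eta_1-f_2\gamma|\le\delta$. Then there are metrics $h'$, arbitrarily $C^0$-close to $h$, with
\[f(E,h')=f(E,h)-dd^c\eta .\]
\end{proposition}

\begin{proof}
Let $\delta\le1$. The constants $C$ below do not depend on $\delta$, $\mE''$, $\eta$ or $\lambda$. The estimates hold for all $\lambda$ beyond a threshold, which may depend on $\delta$, $\mE''$ and $\eta$.

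\emph{Step 1: normalization.} For $w$ Hermitian of degree zero, put $g_w=1+w/\lambda$. Let $\sigma$ be the algebra automorphism that multiplies $m$-forms by $\lambda^{-m/2}$. Define
\[\Omega(w)=\sigma\Omega_{hg_w},\qquad \mc C(w)=\str f(\Omega(w)),\qquad \mc B(w)v=\big[\str\big(g_w^{-1}v\,f'(\Omega(w))\big)\big]_{<n}.\]
Since $\sigma\,dd^c=\lambda^{-1}dd^c\sigma$, formula \eqref{trans} says that the derivative of $\mc C$ is
\begin{equation}\label{dC}
d\mc C(w)v=-D\,\mc B(w)v .
\end{equation}
The equation to be solved for $h'=hg_w$ becomes
\begin{equation}\label{goal}
\mc C(w)-\mc C(0)=-D\hat\eta,\qquad \hat\eta=\sum_{p\ge1}\lambda^{1-p}\eta_p .
\end{equation}

By \eqref{change},
\[\mc R_{hg_w}=\mc R_h+\lambda^{-1}\big[\mE'',\,g_w^{-1}[\mE'_h,w]\big].\]
Expand the last term in the scaled jet $Jw=(w,\lambda^{-1}\nabla_0w,\lambda^{-2}\nabla_0^2w)$. Its part of order $\lambda$ is the $2$-form $\lambda^{-1}\nabla_0''\nabla_0'w$. Its remaining parts of positive form degree are $O(1)$, and its part of form degree zero is $O(\lambda^{-1})$. Therefore
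\begin{equation}\label{omega}
\Omega(w)=-\Delta_h-\frac{\lambda^{-2}}{2\pi\ii}\nabla_0''\nabla_0'w+\varepsilon_\lambda(w),
\end{equation}
where $\varepsilon_\lambda(w)$ is a polynomial in $Jw$ and $g_w^{-1}$ whose coefficients are fixed smooth tensors times positive powers of $\lambda^{-1/2}$.

In particular, $\mc C(w)$ and $\mc B(w)$ are smooth functions of $x$ and $Jw(x)$. On bounded sets of jets, their derivatives up to any fixed order, taken with $\lambda^{-1}\nabla_0$ in the variable $x$, are bounded by $C$ for large $\lambda$.

\emph{Step 2: an approximate solution.} For $z=\exp(\ii\lambda\xi)$ we have $-\lambda^{-2}dd^cz=\omega_\xi z+O(\lambda^{-1})$ in each norm $\|\cdot\|_k$. So \eqref{omega} gives $\|\Omega(su)-sF\|_4\le C\delta$ for $0\le s\le1$. Put $\beta=\int_0^1\mc B(su)u\,ds$. By \eqref{dC}, $\mc C(u)-\mc C(0)=-D\beta$. Lemma \ref{model} gives $\|\beta-f_2\gamma\|_4\le C\delta$. With $\chi=\hat\eta-\beta$, we obtain
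\begin{equation}\label{small}
\|\chi\|_4\le C\delta,\qquad\|\mc B(u)Q-1\|_4\le C\delta,
\end{equation}
the second being an estimate for a bundle endomorphism.

\emph{Step 3: the correction.} We look for $w=u+Q\zeta$ with $\|\zeta\|_4\le1$. Define two nonlinear differential operators of order two:
\[\mc N(\zeta)=\int_0^1\mc B(u+sQ\zeta)Q\zeta\,ds-\zeta,\qquad \mc M(\zeta)=\mc C(u)-\mc C(u+Q\zeta)-D\zeta .\]
Both vanish at $0$. By \eqref{dC}, $\mc M=D\mc N$ on smooth forms, and \eqref{goal} is equivalent to
\begin{equation}\label{goal2}
D\big(\zeta+\mc N(\zeta)-\chi\big)=0 .
\end{equation}

The linearizations $d\mc N(\zeta)$ and $d\mc M(\zeta)$ are operators of order at most two in $\lambda^{-1}\nabla_0$. At $\zeta=0$ they are $\mc B(u)Q-1$ and $D\circ(\mc B(u)Q-1)$. By Step 1, their coefficients at $\zeta$ differ from those at $0$ by at most $C\|\zeta\|_4$ in the norm $\|\cdot\|_2$. With \eqref{small}, this gives
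\begin{equation}\label{coeff}
\|\text{coefficients of }d\mc N(\zeta)\text{ and }d\mc M(\zeta)\|_2\le C(\delta+\|\zeta\|_4).
\end{equation}

Now consider the equation
\begin{equation}\label{fixed}
(1+\mc L)\zeta=(1+D^*D)\chi-\mc N(\zeta)-D^*\mc M(\zeta).
\end{equation}
Let $\Psi(\zeta)$ be $(1+\mc L)^{-1}$ applied to the right side. By Lemma \ref{elliptic}, \eqref{small} and \eqref{coeff}, there is a constant $C_1\ge1$ such that $\|\Psi(0)\|_4\le C_1\delta$, and such that $\Psi$ has Lipschitz constant at most $C_1(\delta+\rho)$ on the ball $\|\zeta\|_4\le\rho\le 1$. Take $\rho\le1/(4C_1)$ and $\delta=\rho/(2C_1)$. Then $\Psi$ is a contraction of this ball, and \eqref{fixed} has a real solution $\zeta$ of class $C^{4,1/2}$.

\emph{Step 4: regularity and conclusion.} Equation \eqref{fixed} is a quasilinear system of order four. Its leading coefficients are smooth functions of the $2$-jet of $\zeta$, and its other terms are smooth functions of the $3$-jet. By \eqref{coeff}, its principal symbol with respect to $\lambda^{-1}\nabla_0$ differs from that of $\mc L$ by at most $C\rho$ on unit covectors. We fix $\rho$ so small that the system is elliptic; this also fixes $\delta$. Schauder regularity \cite{DN} gives $\zeta\in C^{5,1/2}$, and by iteration $\zeta$ is smooth.

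Using $\mc M=D\mc N$, we rewrite \eqref{fixed} as
\[(1+D^*D)\big(\zeta+\mc N(\zeta)-\chi\big)+S^2\zeta=0 .\]
Applying $D$ gives $(1+DD^*)D(\zeta+\mc N(\zeta)-\chi)=0$, and \eqref{goal2} follows. Finally $w$ is bounded uniformly in $\lambda$, so $hg_w\to h$ uniformly as $\lambda\to\infty$.
\end{proof}

We now remove the condition on $\Delta_h$. The following term is borrowed from the theory of isometric embeddings.

\begin{definition}
A metric $h$ is \emph{short} for $\psi\in\Rep(E)$ if
\[\psi_1=f_1\kappa_1(h),\qquad \psi_2=f_2\big(\kappa_2(h)-dd^c\gamma\big)\]
for some positive $(1,1)$-form $\gamma$. There is no condition on $\psi_p$ for $p\ge3$.
\end{definition}

\begin{theorem}\label{short}
Let $\rk E^0\ge r(n)$. If $\psi\in\Rep(E)$ has a short metric $h$, then $\psi=f(E,h')$ for some metric $h'$. If $\mE''_0=0$, then $h'$ can be taken arbitrarily $C^0$-close to $h$.
\end{theorem}

\begin{proof}
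If $\mE''_0=0$, then $\Delta_h=0$, and the theorem follows at once from Lemma \ref{rescale} and Proposition \ref{solve}.

In general, by Lemma \ref{rescale} and the continuity of $G$, we have $f(E,ht^N)_1-\psi_1=dd^c\phi_t$ with $\phi_t\to0$ in $C^\infty$ as $t\to0$. For a real function $y$, the lowest component of \eqref{trans} gives
\[f(E,he^{y\Pi}t^N)_1=f(E,ht^N)_1-dd^c\big(\Phi(t,x,y(x))\big),\]
where
\[\Phi(t,x,y)=\int_0^y\Tr_{E^0}f'\big(-t\Delta_{he^{s\Pi}}(x)\big)\,ds .\]
The function $\Phi$ is smooth, also at $t=0$. It satisfies $\Phi(t,x,0)=0$ and $\Phi(0,x,y)=f_1y\rk E^0$. By the implicit function theorem, for small $t$ the equation $\Phi(t,x,y_t(x))=\phi_t(x)$ has a smooth solution $y_t$, and $y_t\to0$ in $C^\infty$.

Put $k_t=he^{y_t\Pi}t^N$. Then $f(E,k_t)_1=\psi_1$. By Lemma \ref{rescale}, $\Delta_{k_t}=O(t)$ and $f(E,k_t)_2\to f_2\kappa_2(h)$ in $C^\infty$. Hence $\psi=f(E,k_t)-dd^c\eta^t$ with $\eta^t\in\mc P_{<n}$, $\eta^t_0=0$ and
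\[\eta^t_1=f_2\gamma+G\big(f(E,k_t)_2-f_2\kappa_2(h)\big)\longrightarrow f_2\gamma .\]
The map $(e^{y_t\Pi}t^N)^{1/2}$ is an isometry from $(E^\bullet,k_t)$ to $(E^\bullet,h)$, and it commutes with $\Delta_{k_t}$. Transport $\mE''$ along it. The number $\delta$ in Proposition \ref{solve} does not depend on the cohesive structure, so the proposition applies for small $t$.
\end{proof}

\section{The range of the characteristic forms}

\subsection{Modules with terms of both parities}

A nonzero term of odd degree, however small, allows us to move $\kappa_2$ in the direction that Theorem \ref{short} does not reach.

\begin{lemma}\label{reverse}
Let $\rk E^0\ge r(n)$, and let $E^j\ne0$ for some odd $j$. For every metric $h$, real function $\xi$ and $\epsilon>0$, there are a metric $h'$ and a real $(1,1)$-form $\vartheta$ with
\[\kappa_1(h')=\kappa_1(h),\qquad\kappa_2(h')=\kappa_2(h)+dd^c(\omega_\xi+\vartheta),\qquad\sup|\vartheta|<\epsilon .\]
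\end{lemma}

\begin{proof}
Let $r=\rk E^0$. Choose a smooth subbundle of $E^j$ of rank $m$ with $0<m<r$. We can take $E^j$ itself if its rank is less than $r$, and a trivial line subbundle otherwise. Let $A$ be the orthogonal projection onto it plus $\frac mr\Pi$. Then $\str A=0$ and $\str A^2=-\nu$, where $\nu=m-m^2/r>0$.

Put $\theta=2\nu^{-1/2}\lambda^{-1}\cos(\lambda\xi)A$ and $h'=he^\theta$. In Lemma \ref{donaldson} we have $\str\theta=0$. In the $C^0$ norm we also have $\str(\theta\,\Omega_h^{1,1})=O(\lambda^{-1})$ and
\[q_\tau=-4\sin^2(\lambda\xi)\,\omega_\xi+O(\lambda^{-1}).\]
Therefore
\[\Gamma(1)=-\omega_\xi+\cos(2\lambda\xi)\,\omega_\xi+O(\lambda^{-1})=-\omega_\xi-\frac{dd^c\cos(2\lambda\xi)}{4\lambda^2}+O(\lambda^{-1}).\]
The middle term is killed by $dd^c$. It remains to take $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\psi\in\Rep(E)$. Choose $h$ with $f_1\kappa_1(h)=\psi_1$, and write $\psi_2=f_2(\kappa_2(h)-dd^c\gamma_0)$ with $\gamma_0$ real. Choose functions $\xi_1,\dots,\xi_m$ such that $\gamma_0+\sum\omega_{\xi_k}>0$. Large multiples of the coordinates of a smooth embedding will do. Apply Lemma \ref{reverse} to $\xi_1,\dots,\xi_m$ in turn, with $\epsilon$ small. The resulting metric is short for $\psi$, and Theorem \ref{short} applies.
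\end{proof}

\subsection{Modules concentrated in even degrees}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Here $\mE''_0=0$, so $f(E,h)_p=f_p\kappa_p(h)$ and $\ch(E,h)_p=\kappa_p(h)$ for $p=1,2$. Let $\mc H$ be the nonempty set of metrics with $f_1\kappa_1(h)=\psi_1$, and put
\[\mc U=\{\kappa_2(h)-dd^c\gamma-\psi_2/f_2 : h\in\mc H,\ \gamma>0\}\subset dd^c\mc A^{1,1}(X,\mb R).\]
This set is open, because $G$ is continuous.

It is also convex. Indeed, let $h_0$ and $h_1=h_0e^\theta$ lie in $\mc H$. By Lemma \ref{donaldson}, $h_s=h_0e^{s\theta}$ lies in $\mc H$ for $0\le s\le1$, and
\[(1-s)\kappa_2(h_0)+s\kappa_2(h_1)=\kappa_2(h_s)-dd^c\big(s\Gamma(1)-\Gamma(s)\big).\]
All degrees are even, so $q_\tau\ge0$, and hence $s\Gamma(1)-\Gamma(s)\ge0$.

Suppose $0\notin\mc U$. By the Hahn-Banach theorem there is a real current $T$ that is negative on $\mc U$. Letting $\gamma$ grow along a ray gives $dd^cT\ge0$. Also $dd^cT\ne0$, because $\mc U$ consists of $dd^c$-exact forms. Letting $\gamma\to0$ gives $\langle T,\kappa_2(h)\rangle\le\langle T,\psi_2/f_2\rangle$ for all $h\in\mc H$, contrary to \eqref{ineq}. So $0\in\mc U$, which means that $\psi$ has a short metric. By Theorem \ref{short}, $\psi\in\Form(E)$.

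The weak inequalities clearly hold on $\Form(E)$. If $\psi$ satisfies them and $\gamma>0$, then $\psi-\epsilon f_2\,dd^c\gamma$ satisfies \eqref{ineq} for every $\epsilon>0$, since $\langle dd^cT,\gamma\rangle>0$.
\end{proof}

\begin{example}\label{example}
Let $X$ be a compact quotient of $SL_2(\mb C)$. It has a holomorphic coframe with $d\alpha_1=\alpha_2\wedge\alpha_3$ and cyclically. For $T=\ii\sum\alpha_k\wedge\bar\alpha_k$, the form $dd^cT=\frac1{2\pi}\sum d\alpha_k\wedge d\bar\alpha_k$ is strictly positive.

Let $E$ be the trivial bundle of rank $r\ge r(3)$, with a constant metric $h$. By Lemma \ref{donaldson},
\[\int_XT\wedge\ch(E,he^\theta)_2=-\int_Xdd^cT\wedge\Gamma(1)\le0,\]
with equality only for constant $\theta$. Let $\gamma>0$, and let $\eta$ be a real $(2,2)$-form. Then $r+dd^c\gamma$ is not a Chern character form of $E$, whereas $r-dd^c\gamma+dd^c\eta$ always is, by Theorem \ref{short}. The form $r+dd^c\eta$ satisfies all the weak inequalities, but it occurs only when $dd^c\eta=0$.

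If we add to $E$ the contractible complex $\mc O_X\xrightarrow{1}\mc O_X$, then all these forms occur, by Theorem \ref{main}(a). So the parity hypothesis cannot be dropped from Corollary \ref{forms}.
\end{example}

\subsection{Optimality of the rank}

\begin{proof}[Proof of Theorem \ref{lower}]
Choose holomorphic coordinates near a point $x$. For $\psi\in\Rep(E)$, let $J_k\psi$ be the $k$-jet at $x$ of the part of $\psi$ that contains $dz_1\wedge d\bar z_1$. It lies in a real vector space of dimension
\[\sum_p\binom{n-1}p^2\binom{2n+k}{2n}=\binom{2n-2}{n-1}\binom{2n+k}{2n}.\]
If $\eta\in\mc P$ contains neither $dz_1$ nor $d\bar z_1$ near $x$, the corresponding part of $dd^c\eta$ is $\frac{\ii}{2\pi}dz_1\wedge d\bar z_1\wedge\del^2\eta/\del z_1\del\bar z_1$. This can have any $k$-jet. So the affine map $J_k$ is onto, and hence open.

On the other hand, $J_kf(E,h)$ is a smooth function of the $(k+2)$-jet of $h$ at $x$. These jets form a manifold of dimension $\sum_j(\rk E^j)^2\binom{2n+k+2}{2n}$. For large $k$ this is less than the dimension above. Then $J_k(\Form(E))$ has measure zero, and $\Form(E)$ has empty interior.

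Thus the conclusion of (a) fails for $\mc O_X^r\oplus\mc O_X[1]$ when $r^2+1<\binom{2n-2}{n-1}$. Now let $E$ be a vector bundle of rank $r$. The forms that have a short metric satisfy \eqref{ineq}. They form a nonempty open subset of $\Rep(E)$: using $G$, a small change of $\psi$ is absorbed by a small conformal change of $h$ and a small change of $\gamma$. So the conclusion of (b) fails when $r^2<\binom{2n-2}{n-1}$. Finally, $\binom{2n-2}{n-1}^{1/2}\sim2^{n-1}(\pi n)^{-1/4}$.
\end{proof}

\subsection{Invariance of the forms under homotopy equivalence}

\begin{proof}[Proof of Corollary \ref{forms}]
If the classes agree, then $f(E',h')$ lies in $\Rep(E)$, which equals $\Form(E)$ by Theorem \ref{main}(a). Conversely, an equality of forms gives an equality of their classes. By Lemma \ref{rescale}, and since the degree zero component is $f(0)$ times the virtual rank, the class attached to $f$ is determined by the Chern character class. The latter is a homotopy invariant by \cite[\S4]{Qiang}; see also \cite[\S8]{BSW}.

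By \cite{Block}, any object of $D^b_{\mathrm{Coh}}(X)$ is represented by a cohesive module. Adding to it the cone of the identity of $\mc O_X^{r(n)}$ does not change its homotopy class, and the sum satisfies the hypotheses of Theorem \ref{main}(a).
\end{proof}

In particular, every coherent sheaf on $X$ is represented by one cohesive module whose Hermitian metrics realize, for each admissible $f$, every real representative of its Bott-Chern class.

\end{document}
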